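\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cX}{{\cal X}}
\newcommand{\bm}{{\bf m}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rRe}{Re}
\DeclareMathOperator{\rIm}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large On soliton asymptotics for 2D Maxwell--Lorentz equations\\[1mm]
via a Volterra equation for the acceleration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
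\end{center}

\begin{abstract}
We give a short proof of Kopylova's theorem on the asymptotic stability of moving and rotating
solitons of the 2D Maxwell--Lorentz equations. It consists of one weighted $L^2$ estimate for the
acceleration of the particle. The proof also improves the decay rates, and it needs no spectral
condition when the soliton has nonzero velocity.
\end{abstract}

\section{Introduction}
In the Coulomb gauge $\na\cdot A=0$, an extended rotating charge in the plane and its Maxwell
field are governed by the system
\begin{equation}\label{ml}
\left\{\begin{array}{l}
\dot A=\Pi,\qquad \dot\Pi=\Delta A+{\cal P}[\dot q\rho(x-q)]-\dot\varphi J\varrho(x-q),\\[1mm]
m\dot q=p-\langle A,\rho(x-q)\rangle,\\[1mm]
\dot p=-\langle A\cdot\dot q,\na\rho(x-q)\rangle+\dot\varphi\langle\na\cdot JA,\varrho(x-q)\rangle,\\[1mm]
I\dot\varphi=M+\langle A,J\varrho(x-q)\rangle,\qquad \dot M=0,
\end{array}\right.
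\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The particle has position $q$, angle $\varphi$, mass $m>0$ and moment of inertia $I>0$.
We write $\varrho(x)=x\rho(x)$, $\langle\cdot,\cdot\rangle$ for the integral of the product over $\R^2$,
and ${\cal P}$ for the orthogonal projection onto divergence-free fields.
As in \cite{K2026}, the charge density is real and
\begin{equation}\label{rho}
\rho\in C_0^\infty(\R^2)\ \text{is radial},\qquad \rho\not\equiv0,\qquad
\int x^\alpha\rho(x)\,dx=0\quad\text{for }|\alpha|\le2 .
\end{equation}
For $|v|<1$ and $\om\in\R$ the system has solitons with $\dot q\equiv v$, $\dot\varphi\equiv\om$.
Kopylova \cite[Theorem 2.4]{K2026} proved, under a spectral condition, that a solution which starts
near a soliton, in the energy norm with weight $(1+|x|)^\beta$, $5/2<\beta<3$, splits as
$t\to\pm\infty$ into a soliton, a free wave and a remainder. There the velocities converge at the rate
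$|t|^{-3/2}$, the position and the angle approach linear functions at the rate $|t|^{-1}$, and the
energy norm of the remainder is ${\cal O}(|t|^{-1/2})$.

We obtain this theorem by a direct argument, for all $3/2<\beta\le3$. For $\beta\ge5/2$ our three
rates are $|t|^{-2}$, $|t|^{-1}$ and $|t|^{-1}$, or better. We use the spectral condition only for
solitons at rest.

\smallskip
We recall the related work. The proof in \cite{K2026} follows the scheme of \cite{BS,IKV2006}:
symplectic projection onto the solitary manifold, modulation equations, and decay of the linearized
dynamics, which is derived from expansions of the resolvent at zero and at infinity. The same scheme
was applied in \cite{KK2023} to a particle without rotation, and in \cite{K2025} to \eqref{ml} under
stronger assumptions on $\rho$ and on the data. The case $q\equiv0$, in which the system is linear,
was treated in \cite{KK2023+}.

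Our starting point is older. If one subtracts from the field the soliton with the current
position and velocity, the acceleration satisfies an integral equation. This device appears in
\cite{KKS1999,IKS2004,S2004}, and the accompanying soliton is also used in the last step of
\cite{K2026}. Closest to us is Germain \cite{G2008}, who treats the 3D equation as a linear equation
for the acceleration with coefficients depending on the trajectory, and estimates it in $L^2(dt)$.
He solves it by a Neumann series, which requires a small charge; see also \cite{AK} for a spinning
charge at rest.

Here the charge is arbitrary. Near a soliton, the equation is a small perturbation of a convolution
equation whose symbol has a positivity property, of a kind familiar in the theory of Volterra
equations \cite{GLS}. The symbol is positive definite at zero frequency, since translations and
changes of velocity produce no acceleration. Thus there are no zero modes to project out, and
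no modulation equations or resolvent expansions are needed. To exclude other real frequencies we use the
analyticity of $\hat\rho$. This idea is taken from \cite[Appendix B]{K2026}, where it is applied with
$\om=0$ and $I=\infty$; our Lemma \ref{moving} covers all $\om$ and $I$.

In Section \ref{nonlin} we state the result and reduce it to an $L^2$ bound for the convolution
equation. That bound is proved in Section \ref{lin}. The Appendix compares our spectral condition
with that of \cite{K2026}.

\section{Long-time behavior of solutions to the nonlinear system}\label{nonlin}
\subsection{Notation and statement of the result}
Let $L^2_\beta$ have the norm $\|(1+|x|)^\beta y\|_{L^2(\R^2)}$. For states
$Y=(A,\Pi,q,p,\varphi,M)$ with real divergence-free $A,\Pi$ we put
\[
\|Y\|_\beta=\|\na A\|_{L^2_\beta}+\|\Pi\|_{L^2_\beta}+|q|+|p|+|\varphi|+|M| .
\]
The phase space $\cE$ consists of the states with $\|Y\|_0<\infty$, and $\cF$ is its field part, with
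the norm $\|\na A\|_{L^2}+\|\Pi\|_{L^2}$. The potential $A$ is defined modulo constants, which do not
enter \eqref{ml}. The group of the free wave equation in $\cF$ is denoted by $W_0(t)$.

We use the Fourier transform $\hat y(k)=\frac1{2\pi}\int e^{-ik\cdot x}y\,dx$ and polar coordinates
$k=rn$, $n\in S^1$. By \eqref{rho}, $\hat\rho(rn)=g(r)$, where $g\not\equiv0$ is an even entire
function of exponential type. On $\R$ it is a real Schwartz function, and
\begin{equation}\label{g4}
g(r)={\cal O}(r^4),\qquad r\to0 .
\end{equation}
The product $\cdot$ is bilinear, the star denotes the Hermitian adjoint, and $\rRe$, $\rIm$ act
entrywise. For $V=(v,\om)\in\R^3$ we set
\begin{equation}\label{jV}
j_V={\cal P}[v\rho]-\om J\varrho,\qquad\text{so that}\quad
\hat j_V=(h\cdot V)Jn,\quad h:=\big(g(r)Jn,\,-ig'(r)\big)\in\C^3 .
\end{equation}
For $|v|<1$ the soliton states are
$S(\sigma)=(A_{V}(x-b),\Pi_{V}(x-b),b,p_{V},\gamma,M_{V})$, $\sigma=(b,v,\gamma,\om)$, where
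\begin{equation}\label{sol}
\hat A_V=\frac{\hat j_V}{k^2-(v\cdot k)^2},\quad \Pi_V=-(v\cdot\na)A_V,\quad
p_V=mv+\langle A_V,\rho\rangle,\quad M_V=I\om-\langle A_V,J\varrho\rangle .
\end{equation}
We fix $\sigma_0=(b_0,v_0,\gamma_0,\om_0)$ with $|v_0|<1$ and write $V_0=(v_0,\om_0)$.
For $\rRe\lam>0$ let
\begin{equation}\label{mk}
m_\pm(\lam)=m+\frac12\int\frac{g^2+\om_0^2g'^2\pm2i\om_0\lam gg'/r}{r^2+\lam^2}\,dk,\qquad
\kappa(\lam)=I+\int\frac{g'^2}{r^2+\lam^2}\,dk .
\end{equation}
These functions extend continuously to $\rRe\lam\ge0$ (see Section \ref{axis}). Our spectral
condition is:
\begin{equation}\label{spec}
\text{either}\quad v_0\ne0,\qquad\text{or}\quad v_0=0\ \text{ and }\
m_+(i\mu)\,m_-(i\mu)\,\kappa(i\mu)\ne0\ \text{ for all }\mu\in\R\setminus\{0\}.
\end{equation}
For $v_0=0$ this is the condition of \cite{K2026}, as we check in the Appendix.

\begin{theorem}\label{main}
Assume \eqref{rho} and \eqref{spec}, and let $3/2<\beta\le3$. There are $d_*,C>0$ with the following
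property. Let $Y\in C(\R,\cE)$ solve \eqref{ml}, and let
\[
Y(0)=S(\sigma_0)+Z_0,\qquad d:=\|Z_0\|_\beta\le d_* .
\]
Then there exist $V_\pm=(v_\pm,\om_\pm)$ with $|v_\pm|<1$ and $|V_\pm-V_0|\le Cd$, and
$a_\pm\in\R^2$, $\theta_\pm\in\R$, $\Psi_\pm\in\cF$, such that for $\pm t\ge0$
\begin{gather}
|\dot q(t)-v_\pm|+|\dot\varphi(t)-\om_\pm|\le Cd\,(1+|t|)^{1/2-\beta},\label{as1}\\
|q(t)-v_\pm t-a_\pm|+|\varphi(t)-\om_\pm t-\theta_\pm|\le Cd\,(1+|t|)^{3/2-\beta},\label{as2}\\
\begin{pmatrix}A(t)\\ \Pi(t)\end{pmatrix}
=\begin{pmatrix}A_{V_\pm}\\ \Pi_{V_\pm}\end{pmatrix}(x-v_\pm t-a_\pm)+W_0(t)\Psi_\pm+R_\pm(t),
\quad \|R_\pm(t)\|_\cF\le Cd\,(1+|t|)^{3/2-\beta}.\label{as3}
\end{gather}
\end{theorem}

The map $Y(t)\mapsto(-A,\Pi,q,-p,\varphi,-M)(-t)$ takes solutions to solutions, replaces $V_0$ by
$-V_0$, and interchanges $m_+$ and $m_-$. So we consider only $t\ge0$. Below, $d\le1$, and the
constants $C$ depend only on $\rho,m,I,\beta,\sigma_0$. We denote
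\[
V(t)=(v(t),\om(t))=(\dot q(t),\dot\varphi(t)),\qquad \bm={\rm diag}(m,m,I),\qquad \delta_v=1-v\cdot n .
\]

\subsection{Scalar form of the equations}
We encode a field $(A,\Pi)\in\cF$ by one complex function,
\begin{equation}\label{psi}
\psi=Jn\cdot(\hat\Pi-ir\hat A)=Jn\cdot\big(\hat\Pi-n_1\widehat{\pa_1A}-n_2\widehat{\pa_2A}\big).
\end{equation}
Call a function $\eta$ skew if $\eta(-k)=-\ov{\eta(k)}$. Real divergence-free fields are those with
Fourier transform $\eta Jn$, $\eta$ skew. The inner product of two skew functions is real, and each
$\psi\in L^2$ is uniquely $\eta_1-i\eta_2$ with skew $\eta_1,\eta_2$. Hence \eqref{psi} is a real-linear
bijection of $\cF$ onto $L^2(\R^2;\C)$, and $\|\psi\|_{L^2}^2=\|\na A\|_{L^2}^2+\|\Pi\|_{L^2}^2$.
It transforms $W_0(t)$ into multiplication by $e^{-irt}$. For a real Schwartz field $j$ with
$\hat j=\eta Jn$ we have
\begin{equation}\label{pair}
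\langle\Pi,j\rangle=\rRe\int\psi\,\ov\eta\,dk,\qquad
\langle A,j\rangle=\rRe\int\frac{i\psi\,\ov\eta}{r}\,dk .
\end{equation}
We define the vector
\begin{equation}\label{c}
c_V:=\delta_vh+(h\cdot V)(n,0)=\big(g(r)J(n-v)-i\om g'(r)n,\ -i\delta_vg'(r)\big)\in\C^3 .
\end{equation}
The two expressions agree because $Jv=(v\cdot n)Jn-(v\cdot Jn)n$. We regard $h$ and $c_V$ as functions
of $(r,n)\in\R\times S^1$. They are Schwartz functions of $r$ and are ${\cal O}(r^3)$ at $r=0$.

\begin{lemma}\label{scalar}
We have $V\in C^1(\R)$, $|V(0)-V_0|\le Cd$, and
\begin{equation}\label{sys}
\dot\psi=-ir\psi+(h\cdot V)e^{-ik\cdot q},\qquad
\bm\dot V=-\rRe\int\psi\,e^{ik\cdot q}\,\ov{c_V}\,dk .
\end{equation}
\end{lemma}
\begin{proof}
The first equation is $\ddot A=\Delta A+j_V(x-q)$. Let $U=(u,\nu)\in\R^3$ be constant. Since $\rho$ is
radial, $(u\cdot\na)\varrho=\na(u\cdot\varrho)$, and therefore
$\langle\na\cdot JA,u\cdot\varrho\rangle=\langle A,(u\cdot\na)J\varrho\rangle$. So the particle
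equations in \eqref{ml} can be written as
\[
U\cdot\bm V=U\cdot(p,M)-\langle A,j_U(x-q)\rangle,\qquad
U\cdot(\dot p,\dot M)=-\langle A,(u\cdot\na)j_V(x-q)\rangle .
\]
By the first identity and \eqref{pair}, $V$ is a locally Lipschitz function of $Y\in\cE$. It equals
$V_0$ at $S(\sigma_0)$, so $|V(0)-V_0|\le Cd$. Differentiating this identity in $t$, we find that
$V\in C^1$ and
\[
U\cdot\bm\dot V=-\langle\Pi,j_U(x-q)\rangle
+\big\langle A,\big[(v\cdot\na)j_U-(u\cdot\na)j_V\big](x-q)\big\rangle .
\]
By \eqref{jV} and \eqref{pair}, the right-hand side equals
\[
-\rRe\int\psi\,e^{ik\cdot q}\,\ov{\big[(1-v\cdot n)\,h\cdot U+(u\cdot n)\,h\cdot V\big]}\,dk ,
\]
and the expression in square brackets is $c_V\cdot U$.
\end{proof}

\subsection{Equation for the acceleration}
By \eqref{sol}, the function \eqref{psi} of the soliton field $(A_V,\Pi_V)$ is
\begin{equation}\label{psiV}
\psi_V=\frac{h\cdot V}{ir\delta_v},\qquad\text{and}\qquad \na_V\psi_V=\frac{c_V}{ir\delta_v^2}.
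\end{equation}
A soliton exerts no force on the particle. Indeed, the components of $h$ are skew, so that
\begin{equation}\label{noforce}
\rRe\int\psi_V\,\ov{c_V}\,dk
=\rIm\int\Big[\frac{(h\cdot V)\ov h}{r}+\frac{|h\cdot V|^2(n,0)}{r\delta_v}\Big]dk=0 .
\end{equation}
Put $\ve_0=(1-|v_0|)/2$. We work on an interval $[0,T]$ on which
\begin{equation}\label{boot}
|V(t)-V_0|\le\ve,\qquad\text{where }0<\ve\le\ve_0 .
\end{equation}
Then $\delta_{v(t)}\ge\ve_0$. The constants in Lemmas \ref{kernel} and \ref{force} below are
independent of $\ve$ and $T$.

Let $z(t)=\psi(t)-\psi_{V(t)}e^{-ik\cdot q(t)}$ be the deviation from the accompanying soliton.
From \eqref{sys} and \eqref{psiV} we get
$\dot z=-irz-(\dot V\cdot\na_V\psi_V)e^{-ik\cdot q}$, that is,
\begin{equation}\label{duh}
z(t)=e^{-irt}z(0)-\int_0^te^{-ir(t-s)-ik\cdot q(s)}\,
\frac{c_{V(s)}\cdot\dot V(s)}{ir\delta_{v(s)}^2}\,ds .
\end{equation}
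By \eqref{noforce}, we may replace $\psi$ by $z$ in the second equation of \eqref{sys}. Inserting
\eqref{duh} and using $dk=r\,dr\,dn$, we arrive at the exact Volterra equation
\begin{equation}\label{volt}
\bm\dot V(t)+\int_0^tK(t,s)\dot V(s)\,ds=f(t),\qquad
f(t):=-\rRe\int e^{-irt+ik\cdot q(t)}z(0)\,\ov{c_{V(t)}}\,dk .
\end{equation}
Its kernel is the real $3\times3$ matrix
$K(t,s)={\cal K}\big(t-s;V(t),V(s),\frac{q(t)-q(s)}{t-s}\big)$, where
\begin{equation}\label{K}
{\cal K}(\tau;V_1,V_2,u):=\rIm\int_{S^1}\int_0^\infty
e^{ir\tau\delta_u}\,\delta_{v_2}^{-2}\,c_{V_1}c_{V_2}^*\,dr\,dn .
\end{equation}

\subsection{Frozen kernel and free force}
We freeze the kernel at the initial soliton: $K_0(\tau):={\cal K}(\tau;V_0,V_0,v_0)$.

\begin{lemma}\label{kernel}
We have $|K_0(\tau)|\le C(1+\tau)^{-6}$ for $\tau\ge0$. Under \eqref{boot},
\[
|K(t,s)-K_0(t-s)|\le C\ve\,(1+t-s)^{-6},\qquad 0\le s<t\le T .
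\]
\end{lemma}
\begin{proof}
Let $V_1,V_2$ be within distance $\ve_0$ of $V_0$, and $u$ within $\ve_0$ of $v_0$. Then
$\delta_u,\delta_{v_2}\ge\ve_0$. The amplitude in \eqref{K} and its derivatives in $V_1,V_2$ are
Schwartz functions of $r$ vanishing to order $6$ at $r=0$, uniformly in the parameters. Six integrations
by parts in $r$ produce no boundary terms and bound ${\cal K}$ and $\na_{V_1,V_2}{\cal K}$ by
$C(1+\tau)^{-6}$. A derivative in $u$ brings the factor $-ir\tau n$, and seven integrations by parts
give the same bound for $\na_u{\cal K}$. Finally, $(q(t)-q(s))/(t-s)$ is an average of $v$ and so lies
within $\ve$ of $v_0$. It remains to apply the mean value theorem.
\end{proof}

\begin{lemma}\label{force}
Under \eqref{boot}, $\|(1+t)^\beta f\|_{L^2(0,T)}\le Cd$.
\end{lemma}
\begin{proof}
{\it Step i)} Let $G$ be either of the functions $rg(r)$, $rg'(r)$. We put
\[
({\cal T}_Gz)(\tau,n)=\int_0^\infty e^{-ir\tau}G(r)z(rn)\,dr,\qquad
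\cX_\beta=L^2\big(\R\times S^1,(1+|\tau|)^{2\beta}d\tau\,dn\big).
\]
By \eqref{c}, $c_{V(t)}$ is a combination of $g$ and $g'$ with bounded coefficients independent of $r$.
Hence
\[
|f(t)|^2\le C\sum_G\int_{S^1}\big|({\cal T}_Gz(0))(t-n\cdot q(t),n)\big|^2dn .
\]
For fixed $n$, the function $\tau=t-n\cdot q(t)$ satisfies $\dot\tau\ge\ve_0$, and so
$1+t\le C(1+|\tau|)$. Taking $\tau$ as the variable of integration, we obtain
\[
\|(1+t)^\beta f\|_{L^2(0,T)}\le C\sum_G\|{\cal T}_Gz(0)\|_{\cX_\beta}.
\]
{\it Step ii)} We claim that
\begin{equation}\label{T}
\|{\cal T}_G\hat y\|_{\cX_\beta}\le C\|y\|_{L^2_\beta},\qquad 0\le\beta\le3 .
\end{equation}
By \eqref{g4}, $G={\cal O}(r^4)$. So $G$, extended by zero to $r<0$, is of class $C^3$, and
$|G^{(j)}(r)|^2\le Cr$ for $r>0$ and $j\le3$. For $l=0$ or $l=3$ and $y\in C_0^\infty$, the Plancherel
theorem gives
\[
\|{\cal T}_G\hat y\|_{\cX_l}^2\le C\sum_{j\le l}\int_{S^1}\int_0^\infty
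\big|\pa_r^j[G(r)\hat y(rn)]\big|^2dr\,dn
\le C\sum_{|\alpha|\le l}\int|\pa^\alpha\hat y|^2dk\le C\|y\|_{L^2_l}^2 .
\]
An operator that is bounded between two pairs of weighted $L^2$ spaces is also bounded for the
geometric means of the weights, taken with the same exponent \cite{SW}. This proves \eqref{T}.
\smallskip\\
{\it Step iii)} Let $\psi_{Z_0}$ be the function \eqref{psi} of the field part of $Z_0$. Then
\[
z(0)=\psi_{Z_0}+\big[\psi_{V_0}e^{-ik\cdot b_0}-\psi_{V(0)}e^{-ik\cdot q(0)}\big].
\]
By \eqref{psi}, $\psi_{Z_0}$ is a finite sum of terms $\chi(n)\hat y(k)$ with $|\chi|\le1$ and
$\|y\|_{L^2_\beta}\le d$. Hence $\|{\cal T}_G\psi_{Z_0}\|_{\cX_\beta}\le Cd$ by \eqref{T}.
Further, $G\psi_Ve^{-irn\cdot q}$ is a Schwartz function of $r$ which is ${\cal O}(r^6)$ at zero and
depends smoothly on $(n,V,q)$. By the Plancherel theorem in $r$, the term in square brackets contributes
at most $C(|V(0)-V_0|+|q(0)-b_0|)\le Cd$, even in $\cX_3$.
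\end{proof}

The next statement is proved in Section \ref{lin}. We write $(K_0*X)(t)=\int_0^tK_0(t-s)X(s)ds$.

\begin{theorem}\label{linear}
Assume \eqref{rho} and \eqref{spec}. There is $C_0$ such that for all $T>0$ and $X\in C([0,T],\R^3)$,
\[
\|X\|_{L^2(0,T)}\le C_0\|\bm X+K_0*X\|_{L^2(0,T)} .
\]
\end{theorem}

\subsection{Decay of the acceleration}
\begin{pro}\label{acc}
If $d_*$ is small enough, then $\|(1+t)^\beta\dot V\|_{L^2(0,\infty)}\le Cd$, and
$|V(t)-V_0|\le Cd\le\ve_0$ for all $t\ge0$.
\end{pro}
\begin{proof}
{\it Step i)} Assume \eqref{boot}, and set $w(t)=(1+\ve t)^\beta$, $X=w\dot V$. Multiplying
\eqref{volt} by $w$, we get
\[
\bm X+K_0*X=wf-\int_0^t\Big[\frac{w(t)}{w(s)}K(t,s)-K_0(t-s)\Big]X(s)\,ds .
\]
For $\tau=t-s\ge0$ we have $1\le w(t)/w(s)\le(1+\ve\tau)^3\le1+\ve(1+\tau)^3$. So, by Lemma
\ref{kernel}, the matrix in square brackets is bounded by $C\ve(1+\tau)^{-3}$. Theorem \ref{linear},
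Lemma \ref{force} and Young's inequality give
\[
\|X\|_{L^2(0,T)}\le C_1d+C_1\ve\|X\|_{L^2(0,T)},
\]
with $C_1$ independent of $\ve$, $T$ and $d$. We now fix $\ve=\min(\ve_0,1/(2C_1))$. Then
\begin{equation}\label{apr}
\|(1+t)^\beta\dot V\|_{L^2(0,T)}\le2C_1\ve^{-\beta}d,\qquad
\max_{[0,T]}|V-V_0|\le|V(0)-V_0|+\int_0^T|\dot V|\,dt\le C_2d ,
\end{equation}
where we used Lemma \ref{scalar} and the Cauchy--Schwarz inequality.
\smallskip\\
{\it Step ii)} Choose $d_*$ so small that $|V(0)-V_0|\le\ve/2$ and $C_2d_*\le\ve/2$. If
$|V(t)-V_0|$ reached the value $\ve$ for the first time at $t=T$, this would contradict \eqref{apr}.
Hence \eqref{boot} and \eqref{apr} hold for every $T$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
{\it Step i)} By Proposition \ref{acc} and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\int_t^\infty|\dot V(s)|\,ds\le Cd\,(1+t)^{1/2-\beta}.
\end{equation}
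So $V_+=\lim_{t\to\infty}V(t)$ exists, $|V_+-V_0|\le Cd\le\ve_0$, and \eqref{as1} holds. Since
$\beta>3/2$, one more integration gives \eqref{as2} with
$(a_+,\theta_+)=(q(0),\varphi(0))+\int_0^\infty(V-V_+)\,dt$.
\smallskip\\
{\it Step ii)} The functions $\na_V\psi_V$ and $r\psi_V$ are bounded in $L^2$ for $|V-V_0|\le\ve_0$.
By \eqref{duh} and \eqref{tail}, $e^{irt}z(t)$ converges in $L^2$ to some $z_+$, and
\[
\|z(t)-e^{-irt}z_+\|_{L^2}\le Cd\,(1+t)^{1/2-\beta}.
\]
By \eqref{as1} and \eqref{as2},
\[
\big\|\psi_{V(t)}e^{-ik\cdot q(t)}-\psi_{V_+}e^{-ik\cdot(v_+t+a_+)}\big\|_{L^2}
\le Cd\,(1+t)^{3/2-\beta}.
\]
Adding the two estimates, we obtain \eqref{as3}, where $\Psi_+\in\cF$ corresponds to $z_+$ under
\eqref{psi}. \qed

\section{The frozen equation}\label{lin}
Here we prove Theorem \ref{linear}. In this section $V=(v,\om)$ stands for $V_0$, and $c=c_{V_0}$,
$\delta=\delta_{v_0}$.

\subsection{Positivity of the symbol}
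By Lemma \ref{kernel}, $K_0\in L^1(0,\infty)$. Hence the matrix
\[
D(\lam)=\bm+\int_0^\infty e^{-\lam t}K_0(t)\,dt
\]
is holomorphic for $\rRe\lam>0$, continuous for $\rRe\lam\ge0$, and tends to $\bm$ as
$|\lam|\to\infty$ in this half-plane. Since $g$ is even, $\ov{c(r,n)}=c(-r,n)$. So the substitution
$\xi=\pm r\delta$ in \eqref{K} gives
\[
K_0(t)=\frac1{2i}\int_\R e^{i\xi t}\sgn\xi\;N(\xi)\,d\xi,\qquad
N(\xi):=\int_{S^1}(cc^*)(\xi/\delta,n)\,\frac{dn}{\delta^3}.
\]
The matrix $N(\xi)$ is Hermitian and nonnegative. It is a Schwartz function of $\xi$ and is
${\cal O}(\xi^6)$ at zero. Thus
\begin{equation}\label{D}
D(\lam)=\bm+\frac1{2i}\int_\R\frac{\sgn\xi\;N(\xi)}{\lam-i\xi}\,d\xi,\qquad\rRe\lam>0 .
\end{equation}

\begin{lemma}\label{pos}
The matrix $D(\lam)$ is invertible for $\rRe\lam>0$ and for $\lam=0$. If $D(i\mu)U=0$ with
$\mu\in\R\setminus\{0\}$ and $U\in\C^3$, then $U^*N(\mu)U=0$.
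\end{lemma}
\begin{proof}
Letting $\lam\to+0$ in \eqref{D}, we get $D(0)=\bm+\frac12\int N(\xi)|\xi|^{-1}d\xi>0$.
For $\rRe\lam>0$ we have $\rRe\frac{\lam}{i(\lam-i\xi)}=\frac{\xi\rRe\lam}{|\lam-i\xi|^2}$, and so
\[
\rRe\big(\lam\,U^*D(\lam)U\big)=\rRe\lam\;U^*\bm U
+\frac12\int_\R\frac{\rRe\lam}{|\lam-i\xi|^2}\,|\xi|\,U^*N(\xi)U\,d\xi .
\]
This is positive for $U\ne0$. The integral is a Poisson integral, so as $\lam=i\mu+x$, $x\to+0$, the
identity becomes $\rRe\big(i\mu\,U^*D(i\mu)U\big)=\frac\pi2|\mu|\,U^*N(\mu)U$.
\end{proof}

\subsection{Invertibility on the imaginary axis}\label{axis}
\begin{lemma}\label{moving}
If $v\ne0$, then $N(\mu)$ is positive definite for every real $\mu\ne0$.
\end{lemma}
\begin{proof}
Suppose that $U^*N(\mu)U=0$, $U=(u,\nu)\in\C^3$. Then $c(\mu/\delta,n)^*U=0$ for all
$n=(\cos\phi,\sin\phi)$. By \eqref{c}, this means that
\begin{equation}\label{PQ}
g(\mu/\delta)P+ig'(\mu/\delta)Q=0,\qquad P:=u\cdot J(n-v),\quad Q:=\om\,u\cdot n+\nu\delta .
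\end{equation}
Here $P$, $Q$ and $\delta$ are trigonometric polynomials in $\phi$. By analytic continuation,
\eqref{PQ} holds for all $\phi\in\C$ with $\delta(\phi)\ne0$. Since $v\ne0$, the function
$\mu/\delta(\phi)$ takes every nonzero complex value.

The function $g$ has infinitely many complex zeros. Indeed, by Hadamard's factorization theorem,
an entire function of exponential type with finitely many zeros is a polynomial times $e^{\alpha r}$,
and such a function cannot tend to zero at both ends of $\R$.
Whenever $\mu/\delta(\phi)$ is a zero of $g$, the function $(g'/g)(\mu/\delta)$ has a pole at $\phi$,
and \eqref{PQ} forces $Q(\phi)=0$. So $Q$ has infinitely many zeros modulo $2\pi$, and $Q\equiv0$.
Now \eqref{PQ} gives $P\equiv0$, whence $u=0$. Finally, $Q\equiv0$ gives $\nu=0$.
\end{proof}

For $v=0$ we have $\delta=1$, and the integral over $S^1$ is explicit:
\[
N=\pi\begin{pmatrix}(g^2+\om^2g'^2)I_2+2\om gg'\,iJ&0\\0&2g'^2\end{pmatrix},
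\]
where $I_2$ is the unit $2\times2$ matrix. The matrix $iJ$ has the eigenvalues $\mp1$. So, in a basis
independent of $\xi$, $\bm$ is unchanged and $N$ is diagonal with the entries $\pi(g\mp\om g')^2$ and
$2\pi g'^2$. Adding the contributions of $\xi$ and $-\xi$ in \eqref{D}, we find in this basis
\begin{equation}\label{diag}
D(\lam)={\rm diag}\big(m_+(\lam),m_-(\lam),\kappa(\lam)\big),\qquad v=0 .
\end{equation}

\subsection{Proof of Theorem \ref{linear}}
The matrix $D(\lam)$ is invertible for all $\rRe\lam\ge0$. This follows from Lemmas \ref{pos} and
\ref{moving} if $v\ne0$, and from Lemma \ref{pos}, \eqref{diag} and \eqref{spec} if $v=0$.
Since $D$ is continuous and tends to $\bm$ at infinity,
\[
C_0:=\sup_{\rRe\lam\ge0}\|D(\lam)^{-1}\|<\infty .
\]
Let $F=\bm X+K_0*X$ on $[0,T]$ and $F=0$ for $t>T$, and let $\tilde F$ be its Laplace transform.
By the Paley--Wiener theorem \cite[Theorem 19.2]{R}, the Laplace transform is, up to a constant factor, a
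unitary map of $L^2(0,\infty)$ onto the Hardy space $H^2$ of the half-plane $\rRe\lam>0$. Therefore
$D^{-1}\tilde F$ is the transform of a function $X_1$ with $\|X_1\|_{L^2}\le C_0\|F\|_{L^2}$ and
$\bm X_1+K_0*X_1=F$. On $[0,T]$ the difference $X-X_1$ solves a homogeneous Volterra equation with a
bounded kernel, so it vanishes by Gronwall's inequality. \qed

\begin{remark}
{\rm The kernel $K_0\in L^1$ depends continuously on $V_0$, so $C_0$ is locally bounded on the set where
\eqref{spec} holds. Hence $d_*$ and $C$ in Theorem \ref{main} can be chosen uniformly for $V_0$ in a
compact subset of this set, bounded $b_0$, and arbitrary $\gamma_0$.}
\end{remark}

\section{Appendix}
\subsection*{A. Comparison of the spectral conditions}
The hypothesis of \cite{K2026} is that $\det{\cal M}(i\mu)\ne0$ for $\mu\ne0$, where ${\cal M}$ is a
$2\times2$ matrix obtained after eliminating the angular velocity by division by
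$I+\int|\na\hat\rho|^2(k^2+(\lam+iv\cdot k)^2)^{-1}dk$. For $v_0\ne0$ we assume nothing, so only
$v_0=0$ has to be compared. In that case the divisor is our $\kappa(\lam)$, and the formulas of
\cite[Section 3.2 and Appendix B]{K2026} read $\det{\cal M}=(a_{11}+ia_{12})(a_{11}-ia_{12})$, where
\[
a_{11}=\lam^2\Big(m+\frac12\int\frac{g^2\,dk}{r^2+\lam^2}\Big)
+\frac{\om_0^2}2\int g'^2\Big(1-\frac{r^2}{r^2+\lam^2}\Big)dk,\qquad
a_{12}=\om_0\lam\int rgg'\Big(\frac1{r^2}-\frac1{r^2+\lam^2}\Big)dk .
\]
Hence $a_{11}\pm ia_{12}=\lam^2m_\pm$ and $\det{\cal M}=\lam^4m_+m_-$.

The remaining requirement in \eqref{spec}, $\kappa(i\mu)\ne0$, says that the division is legitimate.
It is implicit in \cite{K2026} and explicit in \cite{KK2023+}. We show next that the asymptotics are
false without it, so that including it loses no generality.

\subsection*{B. Necessity of the condition on $\kappa$}
Let $v_0=0$, $b_0=0$, and $\kappa(i\mu)=0$ for some real $\mu\ne0$. By Lemma \ref{pos} and
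\eqref{diag}, $g'(\pm\mu)=0$. So $\hat\Lambda=-ig'(r)Jn/(r^2-\mu^2)$ defines a real, odd,
divergence-free Schwartz field $\Lambda$, and
\[
(-\Delta-\mu^2)\Lambda=-J\varrho,\qquad I-\langle\Lambda,J\varrho\rangle=\kappa(i\mu)=0 .
\]
For every $\epsilon\in\R$, the functions
\[
A=A_{V_0}+\epsilon\Lambda\cos\mu t,\qquad q=p=0,\qquad
\varphi=\gamma_0+\om_0t+\frac\epsilon\mu\sin\mu t,\qquad M=M_{V_0}
\]
solve \eqref{ml}. Indeed, the equations for $A$ and $\varphi$ follow from the two identities above, and
those for $q$ and $p$ hold because $A$ is odd. These solutions start at distance ${\cal O}(|\epsilon|)$
from $S(\sigma_0)$ in every norm $\|\cdot\|_\beta$, but for $\epsilon\ne0$ the angular velocity has no
limit. They are radiationless oscillations of the kind described by Bohm and Weinstein \cite{BW}.

\end{document}
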